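# Bichromatically driven double well: dense walls of no control in the exact landscape

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the control landscape of the $(\omega,2\omega)$ driven quartic double well, with no truncation of the basis and no restriction on the field strength. We prove that, for almost every barrier and almost every field, there is a dense $G_\delta$ set of frequencies at which the system has no Floquet state. The mean survival probability of every initial state then vanishes. For almost every barrier and generic frequency, these walls of no control are dense in the plane of field strengths and are shared by any prescribed countable set of relative phases.

---

Periodic driving can accelerate tunneling in a double well [1] or stop it [2], and a second harmonic can suppress it by breaking the symmetry between the wells [3]. Sethi and Keshavamurthy [4] mapped the success of this last scheme for ($\hbar=1$)

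$$
\begin{aligned}
H(t)&=\frac{p^2}{2m}+Bx^4-Dx^2+x\,\mathcal E(t),\\
\mathcal E(t)&=\lambda_1\cos\omega t+\lambda_2\cos(2\omega t+\phi).
\end{aligned}\tag{1}
$$

Using an intensity–level velocity correlator, they found a few "walls" in the $(\lambda_1,\lambda_2)$ plane where control fails. The walls survived changes of $\phi$ and were traced to chaotic Floquet states. Shukla and Keshavamurthy [5] found similar regions for the driven pendulum. They measured control of a state $z$ by its mean survival probability

$$
\bar S_z=\lim_{N\to\infty}\frac1N\sum_{n<N}|\langle z|U^n|z\rangle|^2=\sum_\alpha p_{z\alpha}^2 .\tag{2}
$$

Here $U$ is the one-period propagator and $p_{z\alpha}$ are the weights of $z$ in its eigenspaces. The second equality is Wiener's theorem.

These landscapes are numerical, and concern particular states in a finite basis. With all levels included the problem changes. Hone, Ketzmerick and Kohn [6] argued, for a driven particle in a box, that weak avoided crossings with high levels destroy every Floquet state on a dense set of parameters. They noted that this rests on an unproved assumption that the crossings really are avoided.

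Rigorous work on systems with growing level spacings has mostly concerned stability. Smooth bounded driving produces no absolutely continuous spectrum [7], and weakly forced quartic oscillators have a complete set of Floquet states at most frequencies [8]. Continuous spectrum has been established for the kicked rotor [9] and for rank-one perturbations [10,11]. Those proofs use exact resonances or the rank-one structure, and Eq. (1) offers neither.

Here we show that total loss of control does occur in Eq. (1), at arbitrarily strong fields and for all initial states at once. To our knowledge this was not known even for a monochromatic force.

**Theorem.** *Fix $m,B>0$ and a nonconstant real trigonometric polynomial $f$, and take $\mathcal E(t)=\lambda f(\omega t)$. For Lebesgue almost every $(D,\lambda)\in\mathbb R^2$, the frequencies at which $U$ has no eigenvector form a dense $G_\delta$ subset of $(0,\infty)$. At these frequencies $\bar S_z=0$ for every $z$.*

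The proof follows the parametric motion of a quasienergy into the complex domain. A Floquet state that persists over an interval of frequencies has a quasienergy analytic in the period (Lemma 2). This analyticity can be carried from strong fields to zero field (Lemma 4). There it contradicts the existence of multiphoton resonances of arbitrarily high order (Lemma 5). The consequences for the bichromatic landscape are drawn at the end.

After rescaling $x$ and setting $s=\omega t$, Floquet states are the eigenvectors [12] of

$$
K=-i\partial_s+\tau H,\qquad H=h_b+\lambda f(s)x,\qquad h_b=p^2+x^4+bx^2 \tag{3}
$$

on $\mathcal H=L^2(\mathbb T\times\mathbb R)$. Here $\tau\propto1/\omega$, $b\propto-D$, and $\lambda$ has been multiplied by a constant. We allow complex $\tau,b,\lambda$ and give $K$ its maximal domain. We write $\langle A\rangle=\langle u,Au\rangle$, and $c,C$ denote positive constants.

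The commutators of $\Pi_N=(1+h_0/N)^{-1}$ with $x$ and $x^2$ have norms $O(N^{-1/2})$ and $O(N^{-1/4})$. Hence $\Pi_Nu\to u$ in the graph norm of $K$, and the functions with $\partial_su,\,h_0u\in\mathcal H$ form a common core. It follows that $K^*$ is obtained by conjugating the parameters. It also follows that resolvents are strongly continuous in the parameters wherever they are uniformly bounded. On the core,

$$
\operatorname{Im}\langle K\rangle=\operatorname{Im}\tau\,\langle h_0\rangle+\operatorname{Im}(\tau b)\langle x^2\rangle+\operatorname{Im}(\tau\lambda)\langle fx\rangle. \tag{4}
$$

We shall often use the following compactness property.

**(C)** If the parameters, $\|u\|$, $\|Ku\|$ and $\langle h_0\rangle$ are bounded, then $u$ lies in a fixed compact subset of $\mathcal H$.

Indeed, $h_0^{1/2}u$ and $h_0^{-1/2}\partial_su$ are then bounded, which controls high levels and high harmonics.

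For $\operatorname{Im}\tau<0$, Eq. (4) bounds $\langle h_0\rangle$ by the graph norm. So $K$ has a compact resolvent there, holomorphic in all parameters by the resolvent identity. Its eigenvalues are locally the roots of a monic polynomial with holomorphic coefficients, and the analytic Fredholm alternative applies.

We also need a classical argument of Hartogs.

**Lemma 1.** *Let $\varphi(w,y)$ be holomorphic with $|\varphi|\le1$, for $w$ in the upper or lower half of the disc $|w|<\rho$ and $y$ in a plane domain. Let $Y$ be a subset of that domain, or a boundary set up to which $\varphi$ is continuous. Suppose that for $y\in Y$ the function $\varphi(\cdot,y)$ extends to the whole disc with the same bound. Wherever $Y$ has harmonic measure greater than $\theta>0$, $\varphi$ extends holomorphically to a disc $|w|<\rho'$. The radius $\rho'$ and the bound there depend only on $\rho$ and $\theta$.*

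*Proof.* Expand in $w$ about $\pm i\eta$, with $\eta=\rho/4$. The $k$th coefficient is at most $\eta^{-k}$ everywhere and at most $(3\eta)^{-k}$ on $Y$. The two-constants theorem bounds it by $(3^\theta\eta)^{-k}$. The disc of convergence therefore reaches past $w=0$. ∎

The first question is what it would take for a Floquet state to survive all its crossings in an interval of frequencies. The level velocity with respect to $\tau$ is the mean energy, so high levels are steep. This suggests counting intersections of the spectrum with lines of a fixed intermediate slope.

**Lemma 2.** *Suppose the theorem is false. Then there are an open set of $b$ with $\operatorname{Im}b<0$, a disc $\Delta$ centred on the positive real axis, and a set $\Lambda\subset\mathbb R$ of positive measure, with the following property. For each such $b$ there are holomorphic functions $\zeta_\lambda$ on $\Delta$, bounded uniformly in $\lambda\in\Lambda$, such that $\zeta_\lambda(\tau)$ is an eigenvalue of $K$ whenever $\operatorname{Im}\tau<0$.*

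*Proof. (a) A persistent level.* We begin with the usual category argument [10]. For a unit vector $z\in\mathcal H$ and an integer $N$, consider the real parameters at which $K$ has an eigenvalue $\epsilon\in[-N,N]$ carrying at least $0.9$ of the spectral measure of $z$. This set is closed, because spectral measures are weakly continuous in the parameters. As $N$ and $z$ run over countable sets, with the $z$ dense in the unit sphere, these closed sets cover exactly the parameters where $K$ has an eigenvalue.

Thus the values of $\tau$ without Floquet states always form a $G_\delta$. If it is not dense, Baire's theorem places an interval with rational ends in one of the closed sets.

If the theorem is false, we therefore obtain $z$, $N$, a compact interval $I\subset(0,\infty)$, and a closed set of $(b,\lambda)$ of positive area on which such an $\epsilon$ exists for all $\tau\in I$. This eigenvalue is unique, and hence continuous. Let $\mathcal B$ be the set of density points of that closed set. Fix $M>2N/|I|$ and put

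$$
F(\tau)=\epsilon-M\tau,\qquad L=K-M\tau-w .
$$

Call $\tau$ a *root* if $L$ has a nonzero kernel.

Throughout this proof $\lambda$ is real, $\operatorname{Re}\tau>0$, $\operatorname{Im}\tau\le0$, $\operatorname{Im}b\le0$ and $\sigma=\operatorname{Im}w\ge0$. For unit vectors, Eq. (4) gives

$$
\|Lu\|\ge|\operatorname{Im}\tau|\,(\langle H\rangle-M)+\sigma . \tag{5}
$$

Here $H$ is taken at $\operatorname{Re}b$, and the first term is absent for real $\tau$. Since $H\ge h_0/2-C$, null vectors at nonreal roots have bounded $\langle h_0\rangle$. For $\sigma>0$, every root satisfies $\operatorname{Im}\tau\le-\sigma/C$.

*(b) Windows.* A *window* consists of a point $(b,\lambda)\in\mathcal B$, a real $w$, and a circular segment $\Omega$ in the lower half-plane, no larger than a half-disc, with chord $[a_-,a_+]\subset I$. We require that $F(a_-)>w>F(a_+)$ and that the closed arc of $\Omega$ contain no root.

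A root-free arc exists whenever $a_\pm$ are not roots. By (C) there are no nonreal roots near $a_-$, so the nonreal roots are countable by the Fredholm alternative. There are uncountably many disjoint arcs to choose from. Moreover, each $K$ has only countably many eigenvalues, so our choice of $M$ gives a window with chord $I$.

Now let $b,\lambda,w$ vary near the values of a window, with $\sigma>0$ small. On the arc,

$$
\|Lu\|\ge\sigma\|u\|. \tag{6}
$$

For real $\tau$, or for unit $u$ with $\langle H\rangle\ge M$, this is Eq. (5). For the remaining $u$ we even have $\|Lu\|\ge c$, since otherwise (C) would produce a root on the arc of the window.

So no root crosses $\partial\Omega$. The number $J$ of roots in $\Omega$, counted with multiplicity, is finite and constant. Their symmetric functions are bounded, continuous in the parameters, and holomorphic in $w$ and $b$.

*(c) Every window has $J\ge1$.* Suppose $J=0$. Replace the real $w$ of the window by $w+i\sigma$, and set

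$$
\beta(\tau)=1+2i\sigma\langle z,L^{-1}z\rangle .
$$

This function is holomorphic in $\Omega$. It is continuous on the closure, since Eq. (5) bounds $L^{-1}$ near the chord.

On the chord, $\beta$ is an expectation value of a unitary Cayley transform. The eigenvalue $\epsilon$ has weight at least $0.9$, so

$$
\left|\beta-\frac{F-w+i\sigma}{F-w-i\sigma}\right|\le0.2 .
$$

The positively oriented boundary runs along the chord from $a_+$ to $a_-$. Along it, the argument of the fraction changes by $-2\pi+o(1)$ as $\sigma\to0$.

On the arc, the vectors $\sigma L^{-1}z$ are bounded by Eq. (6). Any weak limit of them as $\sigma\to0$, with $\tau$ allowed to vary, is a null vector at a point of the closed arc, and so vanishes. Hence $\beta\to1$ uniformly on the arc. For small $\sigma$, $\beta$ then has winding number $-1$ along $\partial\Omega$. This is impossible for a holomorphic function.

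*(d) A minimal window.* Choose a window $(b_0,\lambda_0,w_0,\Omega)$ with the least $J$. Let $\tau_1,\dots,\tau_J$ be the roots in $\Omega$ for nearby parameters, and let $T(w;b,\lambda)$ be their mean.

Take $(b,\lambda)\in\mathcal B$ near $(b_0,\lambda_0)$ and real $w$ near $w_0$. Except for countably many $w$, no rational $\tau$ is a root. Bisection then gives nested rational intervals, shrinking to an interior point $\tau_*$ of the chord, across each of which $F-w$ passes from positive to negative.

Each sufficiently short interval is the chord of a window inside $\Omega$. By minimality, that window contains all $J$ roots when $\sigma$ is small. Thus all the roots tend to the real point $\tau_*$ as $\sigma\downarrow0$.

Consequently $T$ has real boundary values for almost every $w$. It extends by reflection to a fixed disc about $w_0$, with a fixed bound. The coefficients of the polynomial

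$$
\prod_j(X-\tau_j)-(X-T)^J \tag{7}
$$

are bounded holomorphic functions with zero boundary values, so they vanish. Thus $T$ is itself a root for $\sigma>0$. The inequality $\operatorname{Im}T\le-\sigma/C$ gives $\partial_wT(w_0;b_0,\lambda_0)\ne0$.

*(e) Complex $b$.* Since $(b_0,\lambda_0)$ is a density point, for small $\delta$ there is a set $\Lambda\subset[\lambda_0-\delta,\lambda_0+\delta]$ of positive measure whose slices of $\mathcal B$ fill at least half of $[b_0-\delta,b_0+\delta]$. Seen from the disc $|b-b_0+i\delta|<\delta/2$, within a fixed lower half-disc about $b_0$, these slices have harmonic measure bounded below independently of $\delta$.

By Lemma 1, for such $b$ and for $\lambda\in\Lambda$, $T$ extends to a disc about $w_0$. Its radius and the bound on $T$ are independent of $\delta$. The polynomial (7) still vanishes, by boundary uniqueness in $b$.

As $\delta\to0$, these functions converge to $T(\cdot;b_0,\lambda_0)$ in the upper half-disc, and hence in the disc by Vitali's theorem. For small $\delta$ they therefore have bounded holomorphic inverses $w(\tau)$ on a common disc $\Delta$ about the real point $T(w_0;b_0,\lambda_0)$.

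The function $\zeta_\lambda=M\tau+w(\tau)$ is an eigenvalue on an open subset of the lower half of $\Delta$. By the Fredholm alternative it is one throughout that half. ∎

A complex $b$ damps high levels strongly, and we shall use this to isolate the quasienergies even at real $\tau$. Two estimates for the undriven well are needed. The first is of a known subelliptic type [13]. The second uses the standard determinant method for resolvent bounds [14].

**Lemma 3.** *Fix $b$ with $\operatorname{Im}b=-\kappa<0$.*

*(a) If $|E|$ is large and $\operatorname{Im}E\ge-c|E|^{1/3}$, then $\|(h_b-E)^{-1}\|\le C|E|^{-1/3}$.*

*(b) For every large $R$ there is $R'\in[R,2R]$ such that $\|(h_b-E)^{-1}\|\le\exp(R^{7/8})$ on the line $\operatorname{Im}E=-R'$.*

*Proof.* (a) The numerical range of $h_b$ settles every case except $E=E_1+iE_2$ with $E_1$ large and positive and $|E_2|\le2cE_1^{1/3}$. Let $\|u\|=1$ and $g=(h_b-E)u$. We may assume $\|g\|\le E_1^{1/3}$, and then $\|u'\|^2\le CE_1$. Set

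$$
V=x^4+(\operatorname{Re}b)x^2,\qquad X=E_1^{1/6},\qquad P=|u'|^2+(E_1-V)|u|^2 .
$$

The equation for $u$ gives

$$
P'=-V'|u|^2-2\operatorname{Re}\,\overline{u'}\,\bigl(g+i\kappa x^2u+iE_2u\bigr).
$$

On $[-X,X]$, both $\int|P'|$ and the mean of $P$ are $O(E_1^{5/6})$, while $V=o(E_1)$. Hence $|u|^2\le C/X$ there, which forces $\|xu\|^2\ge c'X^2$. Finally,

$$
\|g\|\ge\kappa\|xu\|^2+E_2\ge(\kappa c'-2c)E_1^{1/3}.
$$

Since $c'$ is independent of $c\le1$, we can take $c$ small.

(b) By (a), only $|E|\le CR^3$ matters. For real $E_0$ in this range put $\Theta=C_1(R+|E_0|^{1/2})$, with $C_1$ large. Let $\Pi$ be the spectral projection of $h_0$ onto $[E_0-\Theta,E_0+\Theta]$. The counting function of $h_0$ is $\mathrm{const}\cdot E^{3/4}+O(1)$, so $\Pi$ has rank $n\le CR^{3/4}$.

For $|E-E_0|\le\Theta/2$, the inequality $x^4\le h_0$ gives

$$
\|x^2(h_0-E-i\Theta\Pi)^{-1}\|\le C(C_1^{-1}+\Theta^{-1/2}).
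$$

So $A=h_b-E-i\Theta\Pi$ is invertible, with $\|A^{-1}\|\le C/\Theta$. Define the $n\times n$ determinant $d(E)=\det(1+i\Theta\,\Pi A^{-1}\Pi)$. Then

$$
|d|\le C^n,\qquad \|(h_b-E)^{-1}\|\le C^{n+1}/|d(E)| .
$$

The inverse of the matrix is $1-i\Theta\,\Pi(h_b-E)^{-1}\Pi$. It is bounded at $E_0+i\Theta/100$, so $|d|\ge C^{-n}$ at that point.

Cartan's minimum modulus theorem [15] says the following. If $|d|\le Q\,|d(E_*)|$ on a disc of radius $2e\rho$ about $E_*$, then $|d|\ge Q^{-C\log(1/\eta)}|d(E_*)|$ on the concentric disc of radius $\rho$, outside discs of total radius $\eta\rho$, for small $\eta$.

Applied with $\rho=\Theta/20$, it gives $|d|\ge\exp(-Cn\log R)$ for $|E-E_0|\le3R$, outside discs of total radius $R^{-3}$. A set of $O(R^2)$ values of $E_0$ covers the relevant part of the strip $-2R\le\operatorname{Im}E\le-R$. Some horizontal line therefore misses all the exceptional discs. ∎

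We now switch the field off. At $\lambda=0$, each simple eigenvalue $e$ of $h_b$ gives an eigenvalue $\tau e$ of $K$, with Rayleigh–Schrödinger series

$$
\zeta=\tau\Bigl(e+\sum_{n\ge1}c_n(\tau)\lambda^n\Bigr). \tag{8}
$$

Each $c_n$ is a finite sum of products of matrix elements built from $x$, the reduced resolvent $G_0$ of $h_b$ at $e$, and

$$
G_l=(h_b-e-l/\tau)^{-1},\qquad l\ne0 .
$$

These operators preserve Schwartz functions, and $c_n$ is meromorphic for $\tau\ne0$.

**Lemma 4.** *Let $b$ be as in Lemma 2, and suppose all eigenvalues of $h_b$ are algebraically simple. Then, for some eigenvalue $e$ and some $\tau_0>0$, there is a disc about $\tau_0$ in which none of the $c_n$ has a pole.*

*Proof. (a) Real periods.* Shrink $\Delta$ so that $\operatorname{Re}\tau\ge c$ and $\operatorname{Im}(\tau b)\le-c$ on it. Take $\tau\in\Delta$ with $\operatorname{Im}\tau\le0$, and $\lambda$ in any bounded subset of $\mathbb C$. By Eq. (4), the imaginary part of the spectrum is bounded above, and

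$$
\|xu\|\le C(\|u\|+\|Ku\|).
$$

In particular, the resolvent of $K$ is holomorphic in $\lambda$.

Write $u=\sum_ku_ke^{-iks}$. The same bound controls $\sum_k\|(\tau h_b-k)u_k\|^2$. For large $|k|$ we have $\|(\tau h_b-k)^{-1}\|\le C|k|^{-1/3}$. This follows from Lemma 3(a) if $k>0$, and from the lower bound on $\operatorname{Re}h_b$ if $k<0$.

Since $h_b$ has compact resolvent, the resolvents of $K$ at a fixed high point of the imaginary axis map the unit ball into one compact set. They and their adjoints are strongly continuous, so they are norm continuous up to real $\tau$. The local characteristic polynomials of $K$ are therefore continuous up to real $\tau$, and holomorphic in $\lambda$ there.

*(b) Choice of $\tau_0$.* Cover the spectrum over real $\tau$ by countably many boxes in $(\tau,\lambda,\zeta)$ that carry such polynomials. In each box, the number of distinct roots drops below its maximum only where a subdiscriminant vanishes, and that subdiscriminant is not identically zero. By boundary uniqueness, it vanishes identically in $\lambda$ only for a null set of real $\tau$.

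Choose a real $\tau_0\in\Delta$ outside these null sets. Require also that $\tau_0(e-e')\notin\mathbb Z$ for distinct eigenvalues $e,e'$ of $h_b$. Consider the analytic curve

$$
\mathcal V=\{(\lambda,\zeta)\in\mathbb C^2:\ \zeta\in\operatorname{spec}K(\tau_0,\lambda)\}.
$$

Call a point of $\mathcal V$ *regular* if, for nearby $\lambda$ and nearby $\tau$ with $\operatorname{Im}\tau\le0$, the nearby spectrum is a single branch $\zeta(\tau,\lambda)$. By the choice of $\tau_0$, the other points are isolated. All points over $\lambda=0$ are simple eigenvalues, and hence regular.

*(c) Propagation.* Call a regular point *good* if its branch extends holomorphically to a full neighbourhood of $(\tau_0,\lambda)$.

Good points exist. For $\lambda\in\Lambda$, the point $(\lambda,\zeta_\lambda(\tau_0))$ lies on $\mathcal V$. A subset of $\Lambda$ of positive outer measure gives points on one regular branch, which then agrees with $\zeta_\lambda$ for these $\lambda$. Lemma 1 applies to the closure of that subset.

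Lemma 1 also shows that if one point of a local branch is good, then all its points are good. Removing isolated points does not disconnect an irreducible curve. Hence the closure $\mathcal Z$ of the good set is a nonempty union of irreducible components of $\mathcal V$, and all its regular points are good. It is invariant under $\zeta\mapsto\zeta+1$.

*(d) $\mathcal Z$ meets $\lambda=0$.* We must exclude an escape to $\operatorname{Im}\zeta=-\infty$ as $\lambda\to0$. Put

$$
v(\lambda)=\max\{\operatorname{Im}\zeta:(\lambda,\zeta)\in\mathcal Z\},
$$

with $v=-\infty$ on empty fibres. This function is upper semicontinuous, since $\mathcal Z$ is closed and periodic. Near a maximizing point, the mean of the local sheets of $\mathcal Z$ is holomorphic, and its imaginary part touches $v$ from below. So $v$ is subharmonic, and it is not identically $-\infty$.

It follows that $\max_{|\lambda|=\rho}v$ is a finite convex function of $\log\rho$. For small $\rho$, $\mathcal Z$ thus contains a point with

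$$
|\lambda|=\rho,\qquad \operatorname{Im}\zeta>-\tau_0R,\qquad R=C\log(1/\rho).
$$

Take $R'$ from Lemma 3(b). On the line $\operatorname{Im}\zeta=-\tau_0R'$, that lemma and Eq. (4) give

$$
\|x\,(K(\tau_0,0)-\zeta)^{-1}\|\le CR\exp(R^{7/8})=o(1/\rho).
$$

By a Neumann series, this line is free of spectrum for all $|\lambda|<2\rho$. Modulo $1$, the part of $\mathcal Z$ above the line therefore projects properly and openly to that disc. It is nonempty, so it covers the disc, including $\lambda=0$.

The point obtained over $\lambda=0$ is regular, hence good. After an integer shift, its branch is Eq. (8). This branch is holomorphic near $(\tau_0,0)$, so all its Taylor coefficients in $\lambda$ are holomorphic in one disc about $\tau_0$. ∎

It remains to show that enough multiphoton couplings are nonzero. This plays the part of the assumption made in Ref. [6]. We use the following facts from Ref. [16].

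- The spectrum of $h_b$ is the zero set of an entire function of $b$ and the energy.
- Over any disc $|b|<\rho$, all but finitely many eigenvalues are single-valued holomorphic functions $e_n(b)$. For real $b$ they are the levels in increasing order, and $e_n(b)\sim c_0n^{4/3}$ with $c_0>0$.
- The remaining eigenvalues are bounded over that disc and have only finitely many, algebraic, branch points.

**Lemma 5.** *For all $b\in\mathbb C$ outside a countable set, the eigenvalues of $h_b$ are algebraically simple. Moreover, for each eigenvalue $e$, the poles of the functions $c_n$ accumulate at every point of the positive real axis.*

*Proof. (a) The residue.* Simplicity holds for real $b$, so by the facts above it fails only for countably many $b$. Let $f=\sum_{|l|\le r}f_le^{ils}$, with $f_r\ne0$. Given a second eigenvalue $e'$ and an integer $k$, put

$$
\nu=(e'-e)/k,\qquad \tau_*=r/\nu .
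$$

In $c_{2k}$, only one term reaches $G_{rk}$. It consists of $k$ absorptions and then $k$ emissions of the highest harmonic. Suppose that

$$
e+t(e'-e)\notin\operatorname{spec}h_b\quad\text{for } t=\frac{l}{rk},\quad -rk\le l<rk,\quad l\ne0 . \tag{9}
$$

Then no other factor is singular at $\tau_*$. The residue of $c_{2k}$ there is a nonzero multiple of $\mathcal A^2$, where

$$
\mathcal A=\int\varphi'\,x\,G_{r(k-1)}\,x\cdots G_r\,x\,\varphi\;dx \tag{10}
$$

and $\varphi,\varphi'$ are the eigenfunctions for $e,e'$, normalized by $\int\varphi^2=\int\varphi'^2=1$.

We take $e=e_j$, $e'=e_n$, $d=n-j>0$ and $k=qd$, with $q\ge3$ odd. We claim that, for each such choice, Eq. (9) holds and $\mathcal A\neq0$ when $b$ is real and large.

*(b) Nonresonance.* Scaling turns $h_b$ into $b^{1/2}A$, where

$$
A=p^2+y^2+gy^4,\qquad g=b^{-3/2}.
$$

We now measure energies in units of $b^{1/2}$. The levels of $A$ are [17]

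$$
a_n=2n+1+\tfrac34g(2n^2+2n+1)+O(g^2),
$$

so $\nu\to2/q$ as $g\to0$. If $td$ is not an integer, Eq. (9) already holds at $g=0$. If $td=\mu$ is an integer, the only possible resonance is with the level $j+\mu$, and

$$
a_{j+\mu}-a_j-\frac{\mu}{d}(a_n-a_j)=\tfrac32g\,\mu(\mu-d)+O(g^2). \tag{11}
$$

This is nonzero because $\mu\ne0,d$.

*(c) The amplitude.* Introduce a formal variable $w$, and put $\vartheta=\nu w\partial_w$. Solving order by order shows that $\mathcal A=0$ exactly when

$$
(A-a_j-\vartheta+g^{-1/2}wy)\Psi=O(w^{k+1})
$$

has a solution $\Psi=\varphi_j+O(w)$ with Schwartz coefficients.

We move to a frame that follows the classical response. Let $\xi(w)$ be a polynomial with $\xi(0)=0$, and substitute

$$
\Psi(y)=\exp\!\bigl(\chi+\tfrac12g^{-1/2}(\vartheta\xi)\,y\bigr)\,\widetilde\Psi(y-g^{-1/2}\xi).
$$

The polynomial $\chi(w)$, with $\chi(0)=0$, is chosen to cancel the scalar terms. This substitution is invertible on formal series. It replaces the perturbation $g^{-1/2}wy$ by

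$$
\begin{aligned}
W&=g^{-1/2}\Phi\,y+6\xi^2y^2+4g^{1/2}\xi y^3,\\
\Phi&=2\xi-\tfrac12\vartheta^2\xi+4\xi^3+w .
\end{aligned}
$$

Choose $\xi=\sum_{l<q}\xi_lw^l$ so that $\Phi=O(w^q)$. This means

$$
(2-l^2\nu^2/2)\,\xi_l=-\delta_{l1}-4[\xi^3]_l ,
$$

where $[\,\cdot\,]_l$ denotes the coefficient of $w^l$. The factor on the left tends to $2-2l^2/q^2>0$. By induction, $\xi_l$ vanishes for even $l$, and for odd $l$ it has a nonzero limit of sign $(-1)^{(l+1)/2}$. All terms of $\Phi_q=4[\xi^3]_q$ thus have the same sign, and $\Phi_q$ has a nonzero limit as $g\to0$.

Write $W=\sum_{l\ge1}W_lw^l$ and $R_l=(A-a_j-l\nu)^{-1}$. The obstruction to solving the transformed equation is

$$
\sum_{l_1+\dots+l_p=k}(-1)^p\,\langle\varphi_n,\,W_{l_p}R_{k-l_p}\cdots R_{l_1}W_{l_1}\varphi_j\rangle . \tag{12}
$$

The coefficients of $W_l$ are $O(1)$ for $l<q$ and $O(g^{-1/2})$ otherwise. The resolvent $R_l$ is $O(1)$ unless $q$ divides $l$. For $l=q\mu$ with $0<\mu<d$, Eq. (11) gives

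$$
R_{q\mu}=\frac{2\,|\varphi_{j+\mu}\rangle\langle\varphi_{j+\mu}|}{3g\,\mu(\mu-d)}+O(1).
$$

Commuting weights through the resolvent shows that these estimates hold in every polynomially weighted $L^2$ space, uniformly for small $g$. The eigenfunctions converge to Hermite functions in the same spaces.

A term of Eq. (12) contains at most $d-1$ large resolvents. It contains at most $d$ large vertices, and exactly $d$ only if $l_1=\dots=l_d=q$. This single term is a ladder, as in the multiphoton Rabi frequency of a nearly resonant oscillator [18]. Up to sign, it equals

$$
(1+o(1))\,g^{-d/2}\,\Phi_q^{\,d}\prod_{\mu=1}^{d}\langle\varphi_{j+\mu},y\varphi_{j+\mu-1}\rangle\prod_{\mu=1}^{d-1}\frac{2}{3g\,\mu(d-\mu)} .
$$

The matrix elements of $y$ have nonzero limits. Every other term is smaller by a factor $O(g^{1/2})$. So Eq. (12) is nonzero for small $g$, and the claim follows.

*(d) Continuation in $b$.* On the Riemann surface of the pair $(e_j,e_n)$, $\mathcal A^2$ is meromorphic and not identically zero. It therefore vanishes at only countably many points, and the same is true of the failure of Eq. (9). Exclude the corresponding values of $b$ for all $j,n,q$.

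Fix a remaining $b$ and an eigenvalue $e$. Continue $e$ to the real axis inside a fixed disc, where it becomes some $e_j$. For large $n$, $e_n$ is single valued in that disc. Thus $(e,e_n(b))$ lies on the surface of $(e_j,e_n)$, and $c_{2q(n-j)}$ has a pole at

$$
\tau_*=\frac{rq(n-j)}{e_n(b)-e}=\frac{rq}{c_0n^{1/3}}\,(1+o(1)).
$$

Given $\tau_0>0$, take odd $q\sim c_0\tau_0n^{1/3}/r$. Then $\tau_*\to\tau_0$. ∎

*Proof of the theorem.* If the theorem were false, we could choose $b$ in the open set of Lemma 2 and outside the countable set of Lemma 5. Lemmas 4 and 5 would then contradict each other. The statement about $\bar S_z$ follows from Eq. (2). ∎

We can now return to the bichromatic landscape and the role of the relative phase. Fix $m,B$ and any countable set $\mathcal F$ of phases. It may be dense, and it may contain the values $0,\pi/4,\pi/3,\pi/2$ studied in Ref. [4]. At given $D$ and $\omega$, call $\lambda_1$ a *wall* if there is a dense $G_\delta$ set of control strengths $\lambda_2$ at which Eq. (1) has no Floquet state for any $\phi\in\mathcal F$.

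**Corollary.** *(a) For almost every $(D,\lambda_1)$, the value $\lambda_1$ is a wall for all frequencies in a dense $G_\delta$ set.*

*(b) For almost every $D$ there is a dense $G_\delta$ set of frequencies at each of which the walls are dense. The points $(\lambda_1,\lambda_2)$ with no Floquet state for any $\phi\in\mathcal F$ then form a dense $G_\delta$ in the plane.*

*(c) For $D$ and $\omega$ as in (b), every $\phi\in\mathcal F$, every state $z$ and every $\delta>0$, the region $\bar S_z<\delta$ is open and dense in the $(\lambda_1,\lambda_2)$ plane.*

*Proof.* Apply the theorem to $f=\cos s+\gamma\cos(2s+\phi)$ for every real $\gamma$. Step (a) of Lemma 2 shows that the exceptional parameters form a Borel set. By Fubini's theorem, the conclusion holds for almost every $(D,\lambda_1,\lambda_2)$, simultaneously for all $\phi\in\mathcal F$.

For almost every $(D,\lambda_1)$, choose a countable dense set of such $\lambda_2$ and intersect the corresponding sets of frequencies. Absence of eigenvalues is a $G_\delta$ condition in all the parameters, so (a) follows. Intersecting again over a countable dense set of $\lambda_1$ gives (b).

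For (c), let $\mu_z$ be the spectral measure of $z$ for $U$. Then

$$
\bar S_z=\inf_N\iint\Bigl|\frac1N\sum_{n<N}e^{in(\theta-\theta')}\Bigr|^2d\mu_z(\theta)\,d\mu_z(\theta').
$$

Each integral is continuous in the field parameters, so the set $\bar S_z<\delta$ is open. It is dense by (b). ∎

Thus a region of control, $\bar S_z\ge\delta$, is nowhere dense in these landscapes, however the initial state is chosen. Where no Floquet state exists, the population of any finite set of levels has zero time average, so the time-averaged energy diverges. The overlap intensities that enter the correlator of Ref. [4] also disappear there. For any unitary finite-basis approximations that converge strongly to $U$, the spectral measures converge weakly to one without atoms, so the largest intensity tends to zero.

To conclude, walls of no control are a property of the exact bichromatically driven double well. They are dense for almost every barrier and generic frequency, they affect every initial state, and they are shared by a dense set of relative phases.

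The result concerns infinite times and gives no estimate of the decay time. A dense $G_\delta$ can have measure zero, so there is no conflict with stability at most frequencies [8] or with useful control over finite times. We do not identify the exceptional parameters, and so make no claim for the particular values $D=10$, $\omega=6.07$. Nor do we locate the broad wall near $\lambda_1=9.2$ found in Ref. [4]. That wall was associated with chaotic states, whereas the proof given here uses resonances with arbitrarily high levels.
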